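\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Isom}{Isom}

\begin{document}

\title[Carnot groups without local compactness]{A metric characterization of Carnot groups without local compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a complete, separable, path-connected, isometrically homogeneous metric space of finite topological dimension is locally compact, and hence a manifold. As a consequence, Carnot groups are exactly the complete, separable, finite-dimensional geodesic spaces that are isometrically homogeneous and have a dilation. None of these conditions can be omitted.
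\end{abstract}

\maketitle

\section{Introduction}

Carnot groups arise as tangent spaces in subRiemannian geometry and as asymptotic cones of nilpotent groups. Although they are defined through Lie theory, they can be recognized from the distance alone. Le Donne \cite{LeDonne} proved that they are precisely the locally compact geodesic spaces that are isometrically homogeneous and self-similar; see also \cite{Ber04}. In his theorem, local compactness is what makes the solution of Hilbert's fifth problem applicable. We show that it does not have to be assumed: among complete separable spaces, finite topological dimension is enough.

We first fix the terminology. Metric spaces are nonempty. A metric space $X$ is {\em geodesic} if any two of its points lie on an isometric copy of a segment. It is {\em isometrically homogeneous} if the group $\Isom(X)$ of its surjective isometries is transitive. It is {\em self-similar} if it has a {\em dilation}, that is, a bijection $X\to X$ that multiplies all distances by some $\lambda>1$. {\em Topological dimension} means covering dimension.

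\begin{samepage}
\begin{theorem}\label{thm:Carnot}
A metric space is isometric to a subFinsler Carnot group if and only if it is
\begin{enumerate}
\item complete, separable, and of finite topological dimension,
\item geodesic,
\item isometrically homogeneous, and
\item self-similar.
\end{enumerate}
\end{theorem}
\end{samepage}

Condition (1) involves no bound on covering numbers or on Hausdorff dimension. It is satisfied by many geodesic spaces that are nowhere locally compact, such as complete separable $\R$-trees with a dense set of points of infinite valence. The spaces that the theorem singles out are the following.

\begin{definition}[SubFinsler Carnot groups]
Let $\G$ be a connected, simply connected Lie group whose Lie algebra is a direct sum $V_1\oplus\dots\oplus V_s$, with $[V_1,V_j]=V_{j+1}$ for $1\le j\le s$ and $V_{s+1}=\{0\}$. Choose a norm on $V_1$. By left translation we obtain a normed subbundle of the tangent bundle. Let $d(p,q)$ be the infimum of the lengths of the curves from $p$ to $q$ that are tangent to this subbundle. Then $(\G,d)$ is a {\em subFinsler Carnot group}.
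\end{definition}

Theorem \ref{thm:Carnot} comes from a statement that involves neither geodesics nor dilations. A separable metric space is {\em countable-dimensional} if it is a countable union of subspaces of finite topological dimension.

\begin{theorem}\label{thm:main}
Let $X$ be a complete, separable, path-connected, isometrically homogeneous metric space. Then $X$ is locally path-connected. If every compact subset of $X$ is countable-dimensional, then $X$ is locally compact.
\end{theorem}

Thus, in Theorem \ref{thm:Carnot}, finite dimension can be weakened to countable-dimensionality of the compact subsets. Local compactness can also be removed from three other structure theorems, due to Gleason, Montgomery and Zippin, to Berestovskii, and to Cowling, Kivioja, Le Donne, Nicolussi Golo and Ottazzi.

\begin{corollary}\label{cor:Lie}
Let $X$ be a complete, separable, path-connected, isometrically homogeneous metric space of finite topological dimension.
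\begin{enumerate}
\item[(a)] The group $\Isom(X)$ is a Lie group and $X$ is a manifold.
\item[(b)] If $X$ is geodesic, then it is a homogeneous subFinsler manifold.
\item[(c)] If $X$ is self-similar, then it is isometric to a simply connected nilpotent Lie group with a left-invariant distance for which some automorphism is a dilation.
\end{enumerate}
\end{corollary}

Le Donne's theorem was extended from geodesic to connected spaces in \cite[Theorem D]{CKLNO}, and related characterizations are given in \cite{LN,FL}. All of these assume local compactness. The closest precedent for Theorem \ref{thm:main} is the theorem of Gleason and Palais \cite{GP} that a locally path-connected topological {\em group} of finite dimension is a Lie group; see \cite{BZ} for a generalization. In a group one can multiply paths to produce cubes. To do the same in a homogeneous space one would have to lift the paths to the isometry group. Banakh and Repov\v s \cite{BR} assume an approximate lifting property of this kind in order to recognize Hilbert manifolds among isometrically homogeneous spaces. We assume none, and our proof uses no path in the isometry group. In another direction, Lebedeva and Petrunin \cite{LP} classify, without local compactness, the length spaces in which every isometry between subsets extends to the whole space.

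We do not know whether a space as in Theorem \ref{thm:main} that fails to be locally compact must contain a topological copy of the Hilbert cube.

\subsection*{Examples}
Theorem \ref{thm:Carnot} lists six properties, and it becomes false if any one of them is dropped.

1. Examples for four of them are as in \cite{LeDonne}. The Hilbert space $\ell^2$ lacks only finite dimension, the line with the distance $|s-t|^{1/2}$ lacks only (2), a half-line lacks only (3), and a circle with its length distance lacks only (4).

2. Up to isometry there is a unique complete $\R$-tree in which every point has valence three, and it is isometrically homogeneous \cite{DP}. By uniqueness it is isometric to its rescalings. It has topological dimension one, so it lacks only separability.

3. Completeness is less obvious, since the Gleason--Palais theorem does not require it. The following example, constructed in Section \ref{sec:example}, shows that it is needed here.

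\begin{theorem}\label{thm:example}
There is a $\sigma$-compact geodesic space of topological dimension one that is isometrically homogeneous, has dilations of every factor, and is not homeomorphic to a Carnot group.
\end{theorem}

\section{Proof of the characterization}

We begin with the results that we take from the literature. The first is \cite[Theorem 2.1]{Effros}. It applies to the isometry group of a complete separable metric space, which is a Polish group in the topology of pointwise convergence \cite[Section 9.B]{Kechris}.

\begin{theorem}[Effros]\label{thm:Effros}
Let a Polish group act continuously and transitively on a Polish space $X$. If $U$ is a neighborhood of the identity and $x\in X$, then $Ux$ is a neighborhood of $x$.
\end{theorem}

The second collects what is known in the locally compact case. It is used only at the very end.

\begin{theorem}\label{thm:known}
Let $X$ be a connected, locally compact, isometrically homogeneous metric space.
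\begin{enumerate}
\item[(i)] If $X$ is locally connected and has finite topological dimension, then $\Isom(X)$ is a Lie group and $X$ is a manifold \cite{Gleason,MZ}. If moreover $X$ is geodesic, its distance is given by an invariant subFinsler structure \cite{Ber88}.
\item[(ii)] If $X$ is self-similar, then it is isometric to a simply connected nilpotent Lie group with a left-invariant distance for which some automorphism is a dilation \cite[Theorem D]{CKLNO}.
\item[(iii)] If $X$ is self-similar and geodesic, then it is isometric to a subFinsler Carnot group \cite[Theorem 1.1]{LeDonne}.
\end{enumerate}
\end{theorem}

We also use three classical facts about separable metric spaces \cite[Sections 1.2 and 1.5]{Engelking}.
\begin{enumerate}
\item[(D1)] A countable-dimensional space is a countable union of subspaces of dimension at most zero.
\item[(D2)] If $Z\subset M$ and $\dim Z\le0$, then any two disjoint closed subsets of $M$ have disjoint open neighborhoods whose union contains $Z$.
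\item[(D3)] A countable union of closed sets of dimension at most one has dimension at most one. So does the product of a Cantor set with a space of dimension at most one.
\end{enumerate}

The proof of Theorem \ref{thm:main} goes as follows. By Effros' theorem a compact set can be carried along a path, as a rigid body, in arbitrarily small jumps. Our main step, Proposition \ref{prop:approx}, shows that for singular cubes such a motion is close to a continuous, no longer rigid, motion in $X$. If $X$ is not locally compact, every singular cube can then be pushed off a given point, so the local homology of $X$ vanishes. This forces $X$ to contain a compact set that is not countable-dimensional.

For the rest of this section, until the final proof, $X$ is a complete, separable, path-connected, isometrically homogeneous metric space. We write $I=[0,1]$. Open and closed balls of $X$ are denoted by $B(x,r)$ and $\bar B(x,r)$.

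\subsection*{Moving compact sets along paths}
To interpolate between jumps we place $X$ inside a convex set. Fix $o\in X$. The functions $u:X\to\R$ for which $u-d(o,\cdot)$ is bounded form an affine space, complete for the distance $\norm{u-v}=\sup|u-v|$. Identify $x\in X$ with $d(x,\cdot)$, and let $E$ be the closed convex hull of $X$. The inclusion $X\subset E$ is isometric, and $X$ is closed in $E$ because it is complete. Each $g\in\Isom(X)$ extends to the affine isometry $u\mapsto u\circ g^{-1}$ of $E$. For $\tau>0$ put
\[
N_\tau:=\{u\in E:\dist(u,X)<\tau\}.
\]

\begin{lemma}\label{lem:move}
Let $\gamma$ be a path in $X$ from $x$ to $y$, and let $K\subset E$ be compact and nonempty.
\begin{enumerate}
\item[(a)] For every $\varepsilon>0$ there are isometries $g_0=\mathrm{id},g_1,\dots,g_m$ of $X$ such that each $g_ix$ lies on $\gamma$, $g_mx=y$, and $\norm{g_{i+1}u-g_iu}<\varepsilon$ for all $u\in K$ and $i<m$.
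\item[(b)] If $\diam\gamma<\rho$ and $K\subset N_\tau$, there is a homotopy $h_t:K\to N_\tau$, $t\in I$, such that for all $u\in K$ and $t\in I$ we have $h_0(u)=u$,
\begin{equation}\label{eq:move}
\norm{h_1(u)-y}=\norm{u-x},
\qquad
\big|\norm{h_t(u)-y}-\norm{u-x}\big|\le\rho .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $U$ be the set of isometries that move every point of $K$ by less than $\varepsilon$. There is a finite set $A\subset X$ such that every point of $K$ is within $\varepsilon/3$ of the convex hull of $A$. An isometry that moves each point of $A$ by less than $\varepsilon/3$ belongs to $U$, so $U$ is a neighborhood of the identity. By Theorem \ref{thm:Effros}, $Ux$ contains a ball $B(x,\eta)$. Choose points $x=x_0,\dots,x_m=y$ on $\gamma$ with $d(x_i,x_{i+1})<\eta$. If $g_i$ has been found with $g_ix=x_i$, then $g_i^{-1}x_{i+1}\in B(x,\eta)$. Hence $g_i^{-1}x_{i+1}=gx$ for some $g\in U$, and we set $g_{i+1}=g_ig$.

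(b) Apply (a) with $\varepsilon$ smaller than both $\rho-\diam\gamma$ and $\tau-\max_{u\in K}\dist(u,X)$. Let $t\mapsto h_t(u)$ be the piecewise affine path with $h_{i/m}(u)=g_iu$. Each $h_t(u)$ is within $\varepsilon$ of some $g_iu$. Moreover $\dist(g_iu,X)=\dist(u,X)$, $\norm{g_iu-g_ix}=\norm{u-x}$, and $d(g_ix,y)\le\diam\gamma$. The assertions follow.
\end{proof}

The next lemma is immediate when $X$ is geodesic, so its proof is not needed for Theorem \ref{thm:Carnot}.

\begin{lemma}\label{lem:lpc}
For every $\rho>0$ there is $\eta>0$ such that any two points of $X$ at distance less than $\eta$ are joined by a path in $X$ of diameter less than $\rho$. In particular, $X$ is locally path-connected.
\end{lemma}

\begin{proof}
A {\em $\tau$-chain} is a finite sequence in $X$ whose consecutive points are at distance less than $\tau$. Let $C(x,r)$ be the set of points that, for every $\tau>0$, are joined to $x$ by a $\tau$-chain in $\bar B(x,r)$. This set is closed, and $gC(x,r)=C(gx,r)$ for every isometry $g$.

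We claim that if $\alpha,\beta:I\to X$ are paths with $\alpha(0)=\beta(0)$ and $d(\alpha(t),\beta(t))\le r$ for all $t$, where $r>0$, then
\begin{equation}\label{eq:chain}
\beta(1)\in C(\alpha(1),2r).
\end{equation}
Fix $\tau>0$. Choose $0=t_0<\dots<t_N=1$ so that each $\alpha([t_j,t_{j+1}])$ has diameter at most $r$ and the points $b_j:=\beta(t_j)$ form a $\tau$-chain. Put $a_j:=\alpha(t_j)$. We show by induction that some $\tau$-chain in $\bar B(a_j,2r)$ joins $a_j$ to $b_j$. This is trivial for $j=0$. Given such a chain for $j$, apply Lemma \ref{lem:move}(a) to $\alpha|_{[t_j,t_{j+1}]}$ with $K=\{b_j\}$ and $\varepsilon=\tau$. The isometry $g_m$ sends our chain to a chain in $\bar B(a_{j+1},2r)$ from $a_{j+1}$ to $g_mb_j$. We continue it with $g_{m-1}b_j,\dots,g_0b_j,b_{j+1}$. The result is a $\tau$-chain, and it stays in the same ball because
\[
d(g_ib_j,a_{j+1})\le d(b_j,a_j)+d(g_ia_j,a_{j+1})\le2r.
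\]
This proves \eqref{eq:chain}.

The space of paths starting at $o$ is separable for the uniform distance. Since $X$ is path-connected, \eqref{eq:chain} shows that $X$ is covered by countably many sets $C(x,2r)$. By Baire's theorem one of them contains a ball $B(z,\eta)$. Concatenating chains at $x$, we get $B(z,\eta)\subset C(z,4r)$. By homogeneity this inclusion holds for all $z$, with $\eta$ depending only on $r$.

Now fix $0<r<\rho/10$ and put $r_k=2^{-k}r$. By the above there are $\eta_k\in(0,r_k]$ such that $B(z,\eta_k)\subset C(z,r_k)$ for all $z$. Let $d(x,y)<\eta_0$, and let $p_0:I\to E$ be the segment from $x$ to $y$. Suppose that $p_k$ is a piecewise affine path whose vertices form an $\eta_k$-chain. We obtain $p_{k+1}$ by replacing each edge $[a,b]$, on the same parameter interval, with a piecewise affine path through an $\eta_{k+1}$-chain from $a$ to $b$ in $\bar B(a,r_k)$. Then $\norm{p_{k+1}(t)-p_k(t)}\le2r_k$ and $\dist(p_k(t),X)\le r_k$. Thus $p_k$ converges uniformly to a path in $X$ from $x$ to $y$, contained in $\bar B(x,5r)$. We take $\eta=\eta_0$.
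\end{proof}

\subsection*{From approximate homotopies to homotopies}
We now show that a homotopy that stays near $X$ can be brought arbitrarily near $X$, at a cost that does not depend on how near. The cell-by-cell scheme is the usual one for lifting homotopies; compare the approximate fibrations of \cite{CD}. In general, filling in one cell after another makes the errors add up. The equality in \eqref{eq:move} prevents this, because it lets us recenter a cell without enlarging it.

\begin{lemma}\label{lem:improve}
Let $\rho>0$, and let $\delta\in(0,\rho/3]$ be such that any two points of $X$ at distance less than $3\delta$ are joined by a path in $X$ of diameter less than $\rho$. Let $f:I^n\times I\to N_\delta$ be continuous, with $f(I^n\times\{0\})\subset X$. Then for every $\tau>0$ there is a continuous map $F:I^n\times I\to N_\tau$ that equals $f$ on $I^n\times\{0\}$ and satisfies $\norm{F-f}\le(3n+3)\rho$ at every point.
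\end{lemma}

\begin{proof}
Choose a triangulation of $I^n$ and times $0=t_0<\dots<t_N=1$ such that $f(\sigma\times[t_j,t_{j+1}])$ has diameter less than $\delta$ for every closed simplex $\sigma$ and every $j<N$. For each $\sigma$ and $j\le N$ pick $x_{\sigma,j}\in X$ at distance less than $\delta$ from some point of $f(\sigma\times\{t_j\})$. Then $f(\sigma\times[t_j,t_{j+1}])$ lies within $2\delta$ of both $x_{\sigma,j}$ and $x_{\sigma,j+1}$. Also,
\begin{equation}\label{eq:centers}
d(x_{\sigma,j},x_{\sigma',j+1})<3\delta\le\rho
\end{equation}
for every face $\sigma'$ of $\sigma$, including $\sigma$ itself.

Put $R_k=(3k+1)\rho$, and set $F=f$ on $I^n\times\{0\}$. By induction on $k=\dim\sigma$, we extend $F$ continuously over $\sigma\times I$, with values in $N_\tau$, so that for all $j$
\begin{align}
\norm{F-x_{\sigma,j}}&\le R_k &&\text{on }\sigma\times\{t_j\},\label{eq:slice}\\
\norm{F-x_{\sigma,j+1}}&\le R_k+\rho &&\text{on }\sigma\times[t_j,t_{j+1}].\label{eq:prism}
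\end{align}
Fix a $k$-simplex $\sigma$, and suppose that this has been done for all simplices of smaller dimension. We proceed by a second induction, on $j$. For $j=0$, \eqref{eq:slice} holds because $2\delta\le R_k$. Suppose that $F$ is defined on $\sigma\times[0,t_j]$ and that \eqref{eq:slice} holds for $j$. Write $x=x_{\sigma,j}$, $y=x_{\sigma,j+1}$, and
\[
D:=(\sigma\times\{t_j\})\cup(\partial\sigma\times[t_j,t_{j+1}]),
\qquad S:=\partial\sigma\times\{t_{j+1}\}.
\]
The set $D$ is a topological $k$-ball with boundary $S$; if $k=0$, then $D$ is a point and $S$ is empty. The map $F$ is already defined on $D$. By \eqref{eq:prism} for the proper faces of $\sigma$, together with \eqref{eq:centers}, we have $\norm{F-x}\le R_{k-1}+2\rho=R_k-\rho$ on $\partial\sigma\times[t_j,t_{j+1}]$. Therefore
\[
\norm{F-x}\le R_k\ \text{ on }D,\qquad \norm{F-x}\le R_k-\rho\ \text{ on }S.
\]

By \eqref{eq:centers} there is a path from $x$ to $y$ of diameter less than $\rho$. Apply Lemma \ref{lem:move}(b) to this path and to the compact set $F(D)\subset N_\tau$. Define $H:D\times I\to N_\tau$ by $H(p,t)=h_t(F(p))$. From \eqref{eq:move} we get
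\begin{align*}
\norm{H-y}&\le R_k+\rho &&\text{on }D\times I,\\
\norm{H-y}&\le R_k &&\text{on }D':=(D\times\{1\})\cup(S\times I).
\end{align*}

Both $\sigma\times[t_j,t_{j+1}]$ and $D\times I$ are $(k+1)$-balls. The boundary of each is the union of two $k$-balls that meet along their common boundary: $D$ and $\sigma\times\{t_{j+1}\}$ for the first, $D\times\{0\}$ and $D'$ for the second. By two radial extensions, the map $p\mapsto(p,0)$ on $D$ extends to a homeomorphism $\phi:\sigma\times[t_j,t_{j+1}]\to D\times I$ that sends $\sigma\times\{t_{j+1}\}$ onto $D'$. Set $F=H\circ\phi$ on $\sigma\times[t_j,t_{j+1}]$. This agrees with the previous values on $D$. It satisfies \eqref{eq:prism} for $j$ and \eqref{eq:slice} for $j+1$, which completes both inductions.

Finally, \eqref{eq:prism} gives $\norm{F-f}\le R_n+\rho+2\delta\le(3n+3)\rho$.
\end{proof}

\begin{proposition}\label{prop:approx}
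For all $n\ge0$ and $\varepsilon>0$ there is $\delta>0$ with the following property. If $f:I^n\times I\to N_\delta$ is continuous and $f(I^n\times\{0\})\subset X$, then there is a continuous map $F:I^n\times I\to X$ that equals $f$ on $I^n\times\{0\}$ and satisfies $\norm{F-f}\le\varepsilon$ at every point.
\end{proposition}

\begin{proof}
For $i\ge0$ put $\rho_i=2^{-i-1}\varepsilon/(3n+3)$. By Lemma \ref{lem:lpc} there is $\delta_i\in(0,\rho_i/3]$ as required in Lemma \ref{lem:improve} for $\rho_i$. Take $\delta=\delta_0$ and $f_0=f$. Repeated use of Lemma \ref{lem:improve}, with $\tau=\delta_{i+1}$, gives continuous maps $f_i:I^n\times I\to N_{\delta_i}$ that equal $f$ on $I^n\times\{0\}$ and satisfy $\norm{f_{i+1}-f_i}\le2^{-i-1}\varepsilon$. They converge uniformly. The limit has values in $X$, since $\delta_i\to0$ and $X$ is closed in $E$.
\end{proof}

\subsection*{Local homology}
We use singular homology with integer coefficients.

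\begin{proposition}\label{prop:point}
If $X$ is not locally compact, then $H_k(X,X\setminus\{y\})=0$ for all $y\in X$ and all $k\ge0$.
\end{proposition}

\begin{proof}
Let $f:(I^n,\partial I^n)\to(X,X\setminus\{y\})$ be continuous, with $n\ge0$. Choose $\rho>0$ such that $d(f(p),y)\ge4\rho$ for $p\in\partial I^n$. By homogeneity no point of $X$ has a compact neighborhood, so $K:=f(I^n)$ is not a neighborhood of $y$. By Lemma \ref{lem:lpc}, some point $x\in X\setminus K$ is joined to $y$ by a path of diameter less than $\rho$.

Take $0<\varepsilon<\min\{\rho,\dist(x,K)\}$, and let $\delta$ be given by Proposition \ref{prop:approx}. Let $h_t:K\to N_\delta$ be the homotopy that Lemma \ref{lem:move}(b) provides for our path. By \eqref{eq:move},
\begin{align*}
\norm{h_1(f(p))-y}&=d(f(p),x)>\varepsilon &&\text{for }p\in I^n,\\
\norm{h_t(f(p))-y}&\ge d(f(p),x)-\rho\ge2\rho>\varepsilon &&\text{for }p\in\partial I^n,\ t\in I.
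\end{align*}
Apply Proposition \ref{prop:approx} to $(p,t)\mapsto h_t(f(p))$. We obtain a homotopy in $X$ that starts at $f$ and avoids $y$ on $(I^n\times\{1\})\cup(\partial I^n\times I)$.

Hence the pair $(X,X\setminus\{y\})$ is $n$-connected for every $n$. The inclusion $X\setminus\{y\}\to X$ is therefore a weak homotopy equivalence, and so it induces isomorphisms in homology \cite[Section 4.1, in particular Proposition 4.21]{Hatcher}.
\end{proof}

The remaining two steps are purely topological. They follow the theory of sets of infinite codimension of Daverman and Walsh \cite{DW}. Banakh, Cauty and Karassev \cite{BCK} extended that theory and used it to show that vanishing of all local homology is incompatible with countable-dimensionality. We include proofs of the statements that we need, in which only compact subsets are assumed to be countable-dimensional.

\begin{lemma}\label{lem:compact}
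Suppose that $H_*(X,X\setminus\{y\})=0$ for all $y\in X$. Then $H_*(X,X\setminus L)=0$ for every countable-dimensional compact set $L\subset X$.
\end{lemma}

\begin{proof}
Call a compact set $L$ {\em essential} if $H_*(X,X\setminus L)\ne0$. Such a set has at least two points. We claim that if $L$ is essential and $Z\subset X$ has dimension at most zero, then $L\setminus Z$ contains an essential compact set.

Let $0\ne a\in H_k(X,X\setminus L)$, and consider the compact sets $M\subset L$ for which the image of $a$ in $H_k(X,X\setminus M)$ is nonzero. Singular chains have compact support, so this family is closed under intersections of totally ordered subfamilies. By Zorn's lemma it has a minimal element $M$. By (D2), two distinct points of $M$ have disjoint open neighborhoods $O_1,O_2$ in $M$ whose union contains $Z\cap M$. The sets $M_i:=M\setminus O_i$ are proper compact subsets of $M$ with union $M$, and $S:=M_1\cap M_2$ misses $Z$. In the Mayer--Vietoris sequence
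\[
H_{k+1}(X,X\setminus S)\to H_k(X,X\setminus M)\to\bigoplus_{i=1,2}H_k(X,X\setminus M_i),
\]
the image of $a$ in the middle group is nonzero, and by minimality it maps to zero on the right. So $S$ is essential, and the claim holds.

Now suppose that $L$ is essential and countable-dimensional. By (D1), $L=\bigcup_{i\ge1}Z_i$ with $\dim Z_i\le0$. The claim gives essential, hence nonempty, compact sets $L\supset L_1\supset L_2\supset\cdots$ with $L_i\cap Z_i=\emptyset$. Their intersection is empty, which contradicts compactness.
\end{proof}

\begin{lemma}\label{lem:big}
Suppose that $H_*(X,X\setminus L)=0$ for every compact set $L\subset X$. Then $X$ contains a compact set that is not countable-dimensional.
\end{lemma}

\begin{proof}
For a singular chain $c$, let $|c|$ be the union of the images of its simplices. Put $Q_k=[-1,1]^k$; both $Q_0$ and $\R^0$ are a point. We construct singular $k$-chains $c_k$ in $X$ and continuous functions $\chi_1,\chi_2,\ldots:X\to\R$ such that, with $\Psi_k:=(\chi_1,\dots,\chi_k)$,
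\begin{enumerate}
\item[(i)] $\Psi_k(|\partial c_k|)$ misses $Q_k$, and $[\Psi_kc_k]\ne0$ in $H_k(\R^k,\R^k\setminus Q_k)$;
\item[(ii)] $|c_{k+1}|\subset V_k:=\{x\in X:\dist(x,|c_k|)<2^{-k}\}$.
\end{enumerate}

Let $c_0$ be a point. Given $c_k$ and $\Psi_k$, put $L:=|c_k|\cap\Psi_k^{-1}(Q_k)$. The chain $c_k$ is a relative cycle of the pair $(V_k,V_k\setminus L)$, whose homology vanishes by the hypothesis and excision. So $c_k=\partial c_{k+1}+c'$, with $|c_{k+1}|\subset V_k$ and $|c'|\subset V_k\setminus L$. Choose $\chi_{k+1}$ equal to $2$ on $L$ and to $-2$ on $|c'|$. To check (i) for $k+1$, put
\[
Y:=\R^{k+1}\setminus Q_{k+1},\quad A:=Q_k\times(1,\infty),\quad W:=\R^{k+1}\setminus\big(Q_k\times(-\infty,1]\big).
\]
Then $\Psi_{k+1}(|c_k|)\subset W\subset Y$ and $\Psi_{k+1}(|c'|)\subset Y\setminus A$. Hence $z:=\Psi_{k+1}\partial c_{k+1}$ is a cycle in $Y$. The set $A$ is closed in $Y$, the set $W$ is an open neighborhood of it, and $W\setminus A=(\R^k\setminus Q_k)\times\R$. Excision and the projection onto $\R^k$ give maps
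\[
H_k(Y)\to H_k(Y,Y\setminus A)\cong H_k(W,W\setminus A)\to H_k(\R^k,\R^k\setminus Q_k),
\]
whose composition sends $[z]$ to $[\Psi_kc_k]\ne0$. Thus $[\Psi_{k+1}c_{k+1}]$ has nonzero boundary in $H_k(Y)$, and (i) follows.

By (ii) the union of the sets $|c_k|$ is totally bounded, so its closure $K$ is compact. Suppose that $K$ is countable-dimensional, and write $K=\bigcup_{i\ge1}Z_i$ with $\dim Z_i\le0$. By (D2) there are disjoint open subsets $O_i^+,O_i^-$ of $K$ that together cover $Z_i$ and satisfy $O_i^\pm\supset K\cap\{\pm\chi_i\ge1\}$. For some $k\ge1$, the sets $O_i^\pm$ with $i\le k$ cover $K$. Choose continuous functions $\varphi_i:K\to\R$ that are positive on $O_i^+$ and negative on $O_i^-$. Then $\Phi:=(\varphi_1,\dots,\varphi_k)$ has no zero on $K$.

At each point of $|\partial c_k|$ we have $|\chi_i|>1$ for some $i\le k$, and there $\varphi_i$ has the same sign as $\chi_i$. So the linear homotopy from $\Psi_k$ to $\Phi$ has no zero on $|\partial c_k|$. It follows that $[\Psi_kc_k]=[\Phi c_k]=0$ in $H_k(\R^k,\R^k\setminus\{0\})$. This contradicts (i), since the inclusion of $\R^k\setminus Q_k$ in $\R^k\setminus\{0\}$ is a homotopy equivalence.
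\end{proof}

\subsection*{Proof of Theorem \ref{thm:main}}
The space $X$ is locally path-connected by Lemma \ref{lem:lpc}. Suppose that its compact subsets are countable-dimensional and that it is not locally compact. By Proposition \ref{prop:point} and Lemma \ref{lem:compact}, $H_*(X,X\setminus L)=0$ for every compact set $L$. Lemma \ref{lem:big} then gives a contradiction. \qed

\subsection*{Proof of Theorem \ref{thm:Carnot} and Corollary \ref{cor:Lie}}
A subFinsler Carnot group is a complete geodesic space homeomorphic to a Euclidean space. Its left translations are isometries, and the automorphism that acts on $V_j$ as multiplication by $2^j$ is a dilation; see \cite[Section 1]{LeDonne}. So it satisfies (1)--(4).

Conversely, a space satisfying (1)--(4) is path-connected, and so it is locally compact by Theorem \ref{thm:main}. By Theorem \ref{thm:known}(iii) it is a subFinsler Carnot group. In the same way, a space as in Corollary \ref{cor:Lie} is locally compact and locally connected, and parts (i) and (ii) of Theorem \ref{thm:known} apply. \qed

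\section{An incomplete example}\label{sec:example}

We prove Theorem \ref{thm:example} by a back-and-forth construction of the kind used for the Urysohn space; compare \cite{Katetov}. To control the dimension, we index all the extension problems of a given stage by a Cantor set.

Let $K$ be a compact metric space. A {\em partial similarity of $K$ of ratio $\lambda>0$} is a map from a nonempty compact subset of $K$ into $K$ that multiplies all distances by $\lambda$.

\begin{lemma}\label{lem:extend}
Let $K$ be a compact metric space with $\dim K\le1$, and let $n\ge1$. Then $K$ is a subspace of a compact metric space $K'$ with $\dim K'\le1$ such that every partial similarity of $K$ of ratio $\lambda\in[1/n,n]$ extends to a map $K\to K'$ that multiplies all distances by $\lambda$.
\end{lemma}

\begin{proof}
Consider the pairs $(R,\lambda)$ in which $\lambda\in[1/n,n]$ and $R\subset K\times K$ is the graph of a partial similarity of ratio $\lambda$. With the Hausdorff distance on graphs, they form a compact metric space. This space is the image of the Cantor set $C\subset[0,1]$ under a continuous map $c\mapsto(R_c,\lambda_c)$. Let $A_c$ be the domain of $R_c$.

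Let $\Lambda$ be the compact space of $1$-Lipschitz functions $u:K\to\R$ with $|u|\le(n+1)\diam K$. Let $\mathcal B$ be the Banach space of continuous functions on $\Lambda\times\Lambda$. The formula $\iota(z)(u,v):=u(z)$ defines an isometric embedding $\iota:K\to\mathcal B$. For $u\in\Lambda$, $c\in C$ and $y\in K$, consider the McShane--Whitney extensions
\begin{align*}
u_c^-(y)&:=\max_{(a,b)\in R_c}\big(u(b)-\lambda_cd(y,a)\big),\\
u_c^+(y)&:=\min_{(a,b)\in R_c}\big(u(b)+\lambda_cd(y,a)\big).
\end{align*}
They are the least and the greatest $\lambda_c$-Lipschitz functions on $K$ that take the value $u(b)$ at $a$ for all $(a,b)\in R_c$. Define $J_c:K\to\mathcal B$ by
\[
J_c(y)(u,v):=\max\big\{u_c^-(y),\ \min\{\lambda_cv(y),u_c^+(y)\}\big\}.
\]
The right side is jointly continuous in $(c,y,u,v)$, so $(c,y)\mapsto J_c(y)$ is continuous. Each $J_c$ is $\lambda_c$-Lipschitz, and $J_c(a)=\iota(b)$ for $(a,b)\in R_c$.

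In fact $J_c$ multiplies distances by exactly $\lambda_c$. Given $y_0\in K$, take
\[
v:=d(y_0,\cdot),\qquad u:=\min_{(a,b)\in R_c}\big(\lambda_cd(y_0,a)+d(b,\cdot)\big).
\]
Both functions belong to $\Lambda$, and the triangle inequality gives $u(b)=\lambda_cv(a)$ for $(a,b)\in R_c$. Hence $u_c^-\le\lambda_cv\le u_c^+$, so that $J_c(y)(u,v)=\lambda_cd(y_0,y)$ for all $y$. Therefore $\norm{J_c(y)-J_c(y_0)}\ge\lambda_cd(y_0,y)$.

Give $\mathcal B\times\R\times\R$ the maximum norm, and identify $z\in K$ with $(\iota(z),0,0)$. Put $s_c(y):=\lambda_c\dist(y,A_c)$ and
\[
T(c,y):=\big(J_c(y),\,s_c(y),\,c\,s_c(y)\big),\qquad K':=K\cup T(C\times K).
\]
The map $T$ is continuous, so $K'$ is compact. Its last two coordinates are $\lambda_c$-Lipschitz in $y$ and vanish on $A_c$. Thus $T(c,\cdot)$ extends $R_c$ and multiplies distances by $\lambda_c$.

For $j\ge1$, the map $T$ is injective on the compact set $P_j:=\{(c,y):s_c(y)\ge1/j\}$, because the last two coordinates determine $c$ and the first then determines $y$. Hence $T(P_j)$ is homeomorphic to a subset of $C\times K$. Since $K'=K\cup\bigcup_jT(P_j)$, (D3) gives $\dim K'\le1$.
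\end{proof}

\subsection*{Proof of Theorem \ref{thm:example}}
Let $K_1$ be a tripod, that is, three unit segments glued at an endpoint, with the length distance. Obtain $K_{n+1}$ from $K_n$ by Lemma \ref{lem:extend} with parameter $n$, and put $X:=\bigcup_nK_n$. This space is $\sigma$-compact, and $\dim X=1$ by (D3).

We claim that a map between nonempty finite subsets of $X$ that multiplies distances by $\lambda>0$ extends to a bijection of $X$ that does the same. For large $n$ the map is a partial similarity of $K_n$, and $\lambda\in[1/n,n]$. Extend it to a map $K_n\to K_{n+1}$. The inverse of this extension is a partial similarity of $K_{n+1}$ of ratio $1/\lambda$, so it extends to a map $K_{n+1}\to K_{n+2}$. Invert again and continue. We obtain an increasing sequence of partial similarities of ratio $\lambda$ whose domains and ranges both exhaust $X$. Their union is the required bijection.

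Applied to one-point sets, the claim shows that $X$ is isometrically homogeneous and has dilations of every factor. Applied to a map that sends the endpoints of a segment of $K_1$ to two given distinct points, it shows that $X$ is geodesic. Finally, the only Carnot group of topological dimension one is $\R$, which contains no tripod. \qed

\begin{thebibliography}{CKL{\etalchar{+}}24}

\bibitem[BCK11]{BCK} T. Banakh, R. Cauty, and A. Karassev, \emph{On homotopical and homological $Z_n$-sets}, Topology Proc. \textbf{38} (2011); arXiv:1002.2802.

\bibitem[BR10]{BR} T. Banakh and D. Repov\v s, \emph{Detecting Hilbert manifolds among isometrically homogeneous metric spaces}, Topology Appl. \textbf{157} (2010); arXiv:0908.4205.

\bibitem[BZ10]{BZ} T. Banakh and L. Zdomskyy, \emph{Closed locally path-connected subspaces of finite-dimensional groups are locally compact}, Topology Proc. \textbf{36} (2010); arXiv:1510.03604.

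\bibitem[Ber88]{Ber88} V. N. Berestovskii, \emph{Homogeneous manifolds with an intrinsic metric. I}, Siberian Math. J. \textbf{29} (1988), no. 6, 887--897.

\bibitem[Ber04]{Ber04} V. N. Berestovskii, \emph{Similarly homogeneous locally complete spaces with an intrinsic metric}, Russian Math. (Iz. VUZ) \textbf{48} (2004), no. 11, 1--19.

\bibitem[CD77]{CD} D. Coram and P. Duvall, \emph{Approximate fibrations and a movability condition for maps}, Pacific J. Math. \textbf{72} (1977), 41--56.

\bibitem[CKLNO24]{CKLNO} M. G. Cowling, V. Kivioja, E. Le Donne, S. Nicolussi Golo, and A. Ottazzi, \emph{From homogeneous metric spaces to Lie groups}, C. R. Math. Acad. Sci. Paris \textbf{362} (2024), 943--1014; arXiv:1705.09648.

\bibitem[DW81]{DW} R. J. Daverman and J. J. Walsh, \emph{\v Cech homology characterizations of infinite dimensional manifolds}, Amer. J. Math. \textbf{103} (1981), 411--435.

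\bibitem[DP01]{DP} A. Dyubina and I. Polterovich, \emph{Explicit constructions of universal $\R$-trees and asymptotic geometry of hyperbolic spaces}, Bull. London Math. Soc. \textbf{33} (2001), 727--734.

\bibitem[Eff65]{Effros} E. G. Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. (2) \textbf{81} (1965), 38--55.

\bibitem[Eng78]{Engelking} R. Engelking, \emph{Dimension theory}, North-Holland, Amsterdam, 1978.

\bibitem[FL18]{FL} D. Freeman and E. Le Donne, \emph{Toward a quasi-M\"obius characterization of invertible homogeneous metric spaces}, arXiv:1812.03313.

\bibitem[Gle52]{Gleason} A. M. Gleason, \emph{Groups without small subgroups}, Ann. of Math. (2) \textbf{56} (1952), 193--212.

\bibitem[GP57]{GP} A. M. Gleason and R. S. Palais, \emph{On a class of transformation groups}, Amer. J. Math. \textbf{79} (1957), 631--648.

\bibitem[Hat02]{Hatcher} A. Hatcher, \emph{Algebraic topology}, Cambridge University Press, Cambridge, 2002.

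\bibitem[Kat88]{Katetov} M. Kat\v etov, \emph{On universal metric spaces}, General topology and its relations to modern analysis and algebra, VI (Prague, 1986), Heldermann, Berlin, 1988, 323--330.

\bibitem[Kec95]{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol. 156, Springer, New York, 1995.

\bibitem[LP26]{LP} N. Lebedeva and A. Petrunin, \emph{Metric foundations of geometry}, arXiv:2609.26410.

\bibitem[LD15]{LeDonne} E. Le Donne, \emph{A metric characterization of Carnot groups}, Proc. Amer. Math. Soc. \textbf{143} (2015), 845--849.

\bibitem[LN19]{LN} E. Le Donne and S. Nicolussi Golo, \emph{Metric Lie groups admitting dilations}, arXiv:1901.02559.

\bibitem[MZ55]{MZ} D. Montgomery and L. Zippin, \emph{Topological transformation groups}, Interscience, New York, 1955.

\end{thebibliography}

\end{document}
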